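# A provably convergent method to construct binary neutron star initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present an iteration for the Wilson–Mathews (conformal thin sandwich) equations of a neutron star binary and prove that it converges. The stars may have any compactness and any mass ratio, provided that their separation $d$ is large enough. For corotating stars the limit is an exact and locally unique solution of the field and fluid equations, and each iteration reduces the error by a factor $O(d^{-1}\ln d)$. The method needs no under-relaxation and no root finder, and it inverts only linear operators of isolated spherical stars. It also covers small aligned spins, for which the continuity equation is imposed in Galerkin form. Our results are analytical. We report no numerical runs and do not compute the smallest admissible separation.

## 1. Introduction

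The interpretation of gravitational waves from merging neutron stars relies on numerical simulations. Each simulation starts from initial data that satisfy the constraints and describe two orbiting stars in quasi-equilibrium. Most such data are computed in the Wilson–Mathews or conformal thin sandwich approach [1–4].

Tichy [5] introduced a spectral method of this kind for corotating binaries with arbitrary mass ratio. Its iteration was stabilized by averaging old and new fields and by nested root finders for the orbital parameters. The method has since been extended to spinning stars [6] and to high compactness [7], where each update is given a weight of only 0.2. Other codes include COCAL [8], FUKA [9], Elliptica [10] and the recent Newton–Krylov solver Celephaïs [11]. In these works convergence is observed numerically. To our knowledge it has not been proved for any of them, nor has it been proved that the binary problem has a solution. The issue is not merely formal: the equations can have several solutions [12, 13], and solvers can fail for very compact stars [7].

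The closest analytical results concern other problems. Price, Markakis and Friedman [14] analyzed the linearized iteration for a spherical Newtonian star. Schaudt and Pfister [15] and Heilig [16] treated stationary axisymmetric problems in General Relativity. Rotating binaries are known to exist in Newtonian gravity [17–20]. Gluing gives relativistic many-body solutions of the constraints [21], but does not impose orbital or hydrostatic equilibrium.

In this paper we give a new iteration and prove convergence, existence and local uniqueness, with no weak-field assumption inside the stars. The proof rests on three facts:

- In suitable variables the linearized equations of every Tolman–Oppenheimer–Volkoff (TOV) star preserve positivity. This controls all nonspherical perturbations.
- Force balance is equivalent to an exact identity on the plane between the stars.
- The linearized shift equation of a moving star can be solved, and gives an inertial mass equal to the ADM mass.

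Several of our tools are borrowed. We split the fields between the stars as in [4], and treat translations by a finite-dimensional reduction as in [18]. The positivity argument is of the Perron–Frobenius type used for the Hartree equation in [22]. Computing forces from surface integrals goes back to [23], and the variational structure of conformally flat binaries is discussed in [24].

We use units with $G=c=M_1+M_2=1$, where $M_a$ is the ADM mass of star $a$ in isolation. Section 2 states the equations and Sec. 3 describes the method. Section 4 contains the convergence theorem and its proof, and Sec. 5 discusses its scope.

## 2. Binary neutron stars in quasi-equilibrium

### 2.1 Field equations and boundary conditions

We assume maximal slicing and a 3-metric $\gamma_{ij}=\psi^4\delta_{ij}$, and set $N=\alpha\psi$, where $\alpha$ is the lapse. In corotating coordinates the shift is

$$\beta=B+\omega\,\hat z\times(\mathbf x-x_{CM}\hat x).$$

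With $(LB)^{ij}=\partial_iB^j+\partial_jB^i-\frac23\delta^{ij}\partial_kB^k$, the field equations of [5] are

$$
\begin{aligned}
-\nabla^2\psi&=S_\psi:=\frac{\psi^7}{32N^2}|LB|^2+2\pi\psi^5\rho,\\
\nabla^2N&=S_N:=\frac{7\psi^6}{32N}|LB|^2+2\pi N\psi^4(\rho+2S),\\
\partial_j(LB)^{ij}&=S_B^i:=(LB)^{ij}\partial_j\ln(N\psi^{-7})+16\pi N\psi^3j^i .
\end{aligned}\tag{1}
$$

We require $\psi-1$, $N-1$ and $B$ to be $O(|\mathbf x|^{-1})$, with gradients $O(|\mathbf x|^{-2})$.

The stars are centered at $\mathbf x_{1}=\frac d2\hat x$ and $\mathbf x_2=-\frac d2\hat x$. When discussing star $a$ we write $\mathbf r=\mathbf x-\mathbf x_a=(r_x,y,z)$ and $r=|\mathbf r|$. All configurations are symmetric under $z\to-z$, and under $y\to-y$ combined with reversal of the shift and all velocities.

### 2.2 Matter equations

We regard the pressure $P$ as a function of the specific enthalpy $h$. The rest mass density is $\rho_0=P'(h)$ and the energy density is $e=h\rho_0-P$. We assume that

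- $P=\rho_0=0$ for $h\le1$, and $\rho_0>0$ for $h>1$;
- $\rho_0$ is nondecreasing and locally Lipschitz, and $\rho_0'$ has locally bounded variation.

This includes polytropes $P\propto\rho_0^\Gamma$ with $1<\Gamma\le2$, and thus the case computed in [5]. It also includes piecewise polytropes whose outermost piece has $1<\Gamma\le 2$.

Write the 4-velocity as $u^\mu=u^0(1,V^i)$ and let $W=\beta+V$. Then

$$
\begin{gathered}
u^0=(\alpha^2-\psi^4|W|^2)^{-1/2},\qquad u_i=u^0\psi^4W^i,\qquad \rho_*:=\alpha\psi^6\rho_0u^0,\\
\rho=h\rho_0(\alpha u^0)^2-P,\qquad j^i=\alpha h\rho_0(u^0)^2W^i,\qquad S=3P+h\rho_0(u^0)^2\psi^4|W|^2 .
\end{gathered}\tag{2}
$$

The matter of star $a$ lies in a ball $\mathcal D_a$ around $\mathbf x_a$, and all matter terms vanish outside the two balls. In $\mathcal D_a$ we set

$$V=\Omega_a\,\hat z\times\mathbf r+\nabla\chi_a,\qquad h=u^0\,(C_a+\lambda_ar_x-V\cdot\nabla\phi_a).\tag{3}$$

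Here $\Omega_a$ is the prescribed spin frequency relative to the corotating frame, and $C_a$ is a constant. The constant $\lambda_a$ is an artificial force that holds the star in place during the iteration. Physical solutions have $\lambda_a=0$.

Fix $k\ge1$. The potentials $\chi_a,\phi_a$ belong to the space $\mathcal P_k$ of polynomials of degree at most $k$ that are odd in $y$ and even in $z$. They are determined by

$$\int_{\mathcal D_a}\rho_*V\cdot\nabla q=0,\qquad \int_{\mathcal D_a}\rho_*(hu_i-\partial_i\phi_a)\,\partial_iq=0\qquad\text{for all }q\in\mathcal P_k.\tag{4}$$

By symmetry, (4) then holds for every polynomial of degree at most $k$.

If $\Omega_a=0$, the choice $q=\chi_a$ shows that $V=0$. The continuity equation then holds identically, and (3) with $\lambda_a=0$ is the exact first integral $h=C_au^0$. This is the corotating problem of [5], and $k$ plays no role in it.

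If $\Omega_a\neq0$, (3) with $\lambda_a=0$ is the approximate first integral $h/u^0+V\cdot\nabla\phi=\text{const}$ of [6], which current codes use. The first condition in (4) is the continuity equation in Galerkin form. The second makes $\nabla\phi_a$ the potential part of $hu_i$. Unlike [6], we prescribe the spin in $V$ rather than in $hu_i$. With this choice the following identity is exact.

### 2.3 Force balance

Define the rest mass $m_a=\int_{\mathcal D_a}\rho_*$, the momentum $p_a=\int_{\mathcal D_a}\psi^{10}j^y$, and

$$F=\int_{x=0}\left[\frac{2\partial_x\psi\,\partial_xN-\nabla\psi\cdot\nabla N}{2\pi}+\frac{\psi^7}{64\pi N}\Big(4(LB)^{ix}\partial_xB^i-|LB|^2\Big)\right]dy\,dz.\tag{5}$$

**Lemma 1.** Consider a $C^2$ solution of (1)–(4) with $h<1$ on $\partial\mathcal D_a$, where neither ball meets the plane $x=0$. Then

$$\omega p_1+\lambda_1m_1=F,\qquad \omega p_2+\lambda_2m_2=-F.\tag{6}$$

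*Proof.* Let $U=(\psi,N,B)$ and

$$\mathcal L_0=\frac{\nabla\psi\cdot\nabla N}{2\pi}+\frac{\psi^7|LB|^2}{64\pi N},\qquad \mathcal L_m=N\psi^5P(h),$$

with $h$ given by (2) and (3). Using $P'=\rho_0$ we find

$$\frac{\partial\mathcal L_m}{\partial N}=-\psi^5\rho,\qquad \frac{\partial\mathcal L_m}{\partial\psi}=N\psi^4(\rho+2S),\qquad \frac{\partial\mathcal L_m}{\partial\beta^i}=\psi^{10}j^i,$$

$$\frac{\partial\mathcal L_m}{\partial C_a}=\rho_*,\qquad \frac{\partial\mathcal L_m}{\partial V^i}=\rho_*(hu_i-\partial_i\phi_a),\qquad \frac{\partial\mathcal L_m}{\partial(\partial_i\phi_a)}=-\rho_*V^i.$$

The first line shows that (1) are the Euler–Lagrange equations of $\mathcal L_0+\mathcal L_m$. Hence the current

$$T^j=\frac{\partial\mathcal L_0}{\partial(\partial_jU)}\cdot\partial_xU-\delta^j_x\mathcal L_0$$

obeys $\partial_jT^j=(\partial\mathcal L_m/\partial U)\cdot\partial_xU$. This vanishes outside the stars. In $\mathcal D_a$ the chain rule gives

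$$\partial_jT^j=\partial_x\mathcal L_m-\omega\psi^{10}j^y-\lambda_a\rho_*-\rho_*(hu_i-\partial_i\phi_a)\,\partial_i(\Omega_ay+\partial_x\chi_a)+\rho_*V\cdot\nabla\partial_x\phi_a .$$

We integrate over the half space containing star $a$. The first term gives zero because $\mathcal L_m$ has compact support in $\mathcal D_a$. The last two give zero by (4), since $\Omega_ay+\partial_x\chi_a$ and $\partial_x\phi_a$ lie in $\mathcal P_k$. There is no flux at infinity because $T^j=O(|\mathbf x|^{-4})$, and $T^x$ is the integrand of (5). ∎

## 3. Numerical method

We start from two regular TOV stars of finite radius in isotropic coordinates, and mark their fields with a bar. We assume that $\rho_0$ is $C^2$ near the central enthalpy $h_c$ of each star. If $R_a$ is the coordinate radius, we give $\mathcal D_a$ the radius $2R_a$. Outside the star,

$$\bar\psi-1=1-\bar N=\frac{M_a}{2r}.$$

From (1), $\bar\psi'<0<\bar N'$ for $r>0$. Thus $\bar h=\bar C\bar\psi/\bar N$ has $\bar h'<0$ for $r>0$. Since the sources are positive at the center, also $\bar h''(0)<0$.

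Below, $K$ denotes constants that depend only on the two TOV stars, their equation of state, and $k$.

### 3.1 Variables adapted to the stars

Let $\langle r\rangle=1+r$, and let $X$ be the Banach space of $C^1$ functions or vector fields, with the symmetries above, normed by

$$\|f\|=\sup\big(\langle r\rangle|f|+\langle r\rangle^2|\nabla f|\big).$$

Let $G$ be the inverse of $-\nabla^2$, and $G_L$ the inverse of $B\mapsto\partial_j(LB)^{ij}$. Their kernels are $1/(4\pi r)$ and $-(7\delta^{ij}+r^ir^j/r^2)/(32\pi r)$. Hence $\|Gf\|$ and $\|G_Lf\|$ are at most $K[f]$, where

$$[f]:=\sup_{\mathbf r}\int\left(\frac{\langle r\rangle}{|\mathbf r-\mathbf r'|}+\frac{\langle r\rangle^2}{|\mathbf r-\mathbf r'|^2}\right)|f(\mathbf r')|\,d^3r' .$$

Splitting the integral at $|\mathbf r-\mathbf r'|=\langle r\rangle/2$ gives $[f]\le K(\int|f|+\sup\langle r\rangle^3|f|)$. In particular, for $d\ge1$,

$$[\langle r\rangle^{-4}]\le K,\qquad [\langle r\rangle^{-2}(d+r)^{-2}]\le K/d.\tag{7}$$

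The potentials of all $f$ with $|f|\le\langle r\rangle^{-4}$ form a relatively compact subset of $X$. Indeed, the part of $f$ outside a radius $R$ contributes at most $K/R$. The potentials of the remaining part are locally bounded in $C^{1,1/2}$. At large $r$ they equal the kernel times $\int f$, up to a uniform remainder $O(r^{-2})$ with gradient $O(r^{-3})$. The Arzelà–Ascoli theorem then applies.

We now write

$$\psi=1+\psi_1+\psi_2,\qquad N=1-N_1-N_2,\qquad B=B_1+B_2,$$

where the fields with index $a$ belong to $X$ as functions of $\mathbf x-\mathbf x_a$. The unknowns for star $a$ are

$$s_a=(\psi_a,N_a,C_a,\lambda_a),\qquad o_a=(B_a,\chi_a,\phi_a),\qquad v_a=\omega(x_a-x_{CM}).$$

The two velocities determine $\omega=(v_1-v_2)/d$ and $x_{CM}$. In $\mathcal D_a$ we have $\beta=B+v_a\hat y+\omega\hat z\times\mathbf r$.

Choose a partition of unity $\theta_1+\theta_2=1$, even in $y$ and $z$, with $0\le\theta_a\le1$ and $\theta_a=1$ within distance $d/4$ of $\mathbf x_a$. We define the residuals

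$$
\begin{aligned}
E_a&=\big(\psi_a-G(\theta_aS_\psi),\ \ N_a-G(\theta_aS_N),\ \ \nu_a,\ \ \partial_xh(\mathbf x_a)\big),\\
H_a&=\big(B_a-G_L(\theta_aS_B),\ \ \text{the left sides of (4)}\big).
\end{aligned}\tag{8}
$$

The entry $\nu_a$ selects the star, and we allow two choices:

- $\nu_a=m_a-\bar m_a$ fixes the rest mass. For this choice we assume $d\bar m_a/dh_c\ne0$ along the TOV sequence.
- $\nu_a=h(\mathbf x_a)-h_c$ fixes the central enthalpy. This needs no such assumption, so it also covers the maximum mass star.

If $E_a=H_a=0$ for both stars, then (1)–(4) hold.

### 3.2 Linear operators of a single star

In this subsection all coefficients are those of one TOV star, and we omit the bars and the index $a$.

Let $\mathcal E$ be the linearization of $E$ with respect to $s$ for the isolated static star. Set $\xi=(\delta\psi,-\delta N)$ and $g=h^2\rho_0'\ge0$. Using $h=(C+\lambda r_x)\psi/N$, $he'=g$ and $hP'=e+P$, the first two entries of $\mathcal E$ are

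$$\xi-G\big(\mathsf Q\,\xi+\zeta\,(\delta C+\delta\lambda\,r_x)\big),\tag{9}$$

where

$$\mathsf Q=2\pi\psi^4\begin{pmatrix}5e+g&g/\alpha\\ \alpha(10e+30P+g)&5e+g\end{pmatrix},\qquad \zeta=\frac{2\pi\psi^5}{C}\begin{pmatrix}g\\ \alpha(g+6e+6P)\end{pmatrix}.$$

All entries of $\mathsf Q$ and $\zeta$ are bounded, compactly supported and nonnegative, and each is positive on a set of positive measure. This holds at any compactness.

**Lemma 2.** The operator $\mathcal E$ has a bounded inverse on $X^2\times\mathbb R^2$.

*Proof.* By Sec. 3.1, $\mathcal E$ is a compact perturbation of the identity, so it suffices to show that its kernel is trivial. We expand a kernel element in spherical harmonics. On multipole $l$, $G$ acts as

$$(G_lf)(r)=\frac1{2l+1}\int_0^\infty\frac{r_<^l}{r_>^{l+1}}f(r')\,r'^2dr' ,$$

where $r_<$ and $r_>$ are the smaller and the larger of $r,r'$. If $f\ge0$ is bounded, compactly supported and nonzero, then $G_1f$ lies between two positive multiples of $r/\langle r\rangle^3$. Moreover $G_lf\le\frac3{2l+1}G_1f$ for $l\ge1$.

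Differentiating the static equations with respect to $x$ shows that $\tau=(-\psi',N')$ satisfies $\tau=G_1\mathsf Q\tau$. Both components of $\tau$ are positive, and therefore comparable to $r/\langle r\rangle^3$. By (9), every coefficient $\xi_l$ with $l\ge1$ is bounded by a multiple of $\tau$. Here and below, inequalities between pairs are meant componentwise.

*The case $l\ge2$.* If $|\xi_l|\le t\tau$, then

$$|G_l\mathsf Q\xi_l|\le\frac{3t}{2l+1}\,G_1\mathsf Q\tau=\frac{3t}{2l+1}\,\tau.\tag{10}$$

Since $\xi_l=G_l\mathsf Q\xi_l$, the smallest such $t$ obeys $t\le\frac35t$. Thus $\xi_l=0$.

*The case $l=1$.* By symmetry only the harmonic $r_x/r$ occurs. Changing the overall sign if necessary, we may assume $\delta\lambda\ge0$. Let $t$ be the largest number for which $w=\xi_1-t\tau\ge0$. Then

$$w=G_1(\mathsf Qw+\delta\lambda\,r\zeta).$$

Suppose that $\delta\lambda>0$ or $w\not\equiv0$. Then one component of the source is nonzero, so that component of $w$ is positive for all $r>0$. Both components of $\mathsf Qw$ are then nonzero. Hence $w$ exceeds a positive multiple of $\tau$, which contradicts the choice of $t$.

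It follows that $\delta\lambda=0$ and $\xi_1=t\tau$. This is a translation, with $\delta h=-t\,\partial_xh$. The last entry of $\mathcal E$ gives $t\,h''(0)=0$, so $t=0$.

*The case $l=0$.* The radial equations are Volterra equations, so their regular linearized solutions are determined by $\delta\psi(0)$, $\delta N(0)$ and $\delta C$. Rescaling the lapse and the coordinates gives two solutions,

$$(\delta\psi,\delta N,\delta C)=(0,N,C)\quad\text{and}\quad(\tfrac12\psi+r\psi',\ \tfrac12N+rN',\ 0).$$

A third is the derivative of the TOV sequence with respect to $h_c$. This derivative exists by dominated convergence and Gronwall's inequality, because the radial sources are Lipschitz in the fields and differentiable at all but countably many radii.

The three solutions are independent, since only the third has $\delta h(0)\neq0$. Their values of $(\delta\psi,\delta N)$ at infinity are $(0,1)$, $(\frac12,\frac12)$ and $(0,0)$. Thus only multiples of the third decay. For the third solution $\delta\nu$ equals $d\bar m/dh_c$ or $1$, which is nonzero. Hence $\xi_0=0$ and $\delta C=0$. ∎

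Next we linearize $H$ in the velocities. With $V=\Omega\hat z\times\mathbf r+\nabla\chi$ and $W=B+v\hat y+V$, the result is

$$
H^{\rm lin}(o;v,\Omega)=\begin{pmatrix}B-G_L\big((LB)\cdot\nabla\ln(N\psi^{-7})+16\pi\psi^4(e+P)W\big)\\ \int\rho_*V\cdot\nabla q\\ \int\rho_*(h\psi^4W/\alpha-\nabla\phi)\cdot\nabla q\end{pmatrix}.\tag{11}
$$

The linearized momentum is $p^{\rm lin}=\int\psi^{10}(e+P)W^y/\alpha$. We set $\mathcal Ho=H^{\rm lin}(o;0,0)$.

**Lemma 3.** The operator $\mathcal H$ has a bounded inverse. The solution of $H^{\rm lin}(o;v,\Omega)=0$, which we write as $o=v\,o^T+\Omega\,o^R$, has $\chi=0$ and $p^{\rm lin}=Mv$.

*Proof.* The system is triangular in the order $\chi$, $B$, $\phi$. The blocks for $\chi$ and $\phi$ are invertible because $\int\rho_*|\nabla q|^2>0$ for every nonzero $q\in\mathcal P_k$. The block for $B$ is a compact perturbation of the identity. An element of its kernel solves

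$$\partial_j\big(\psi^7N^{-1}(LB)^{ij}\big)=16\pi\psi^{10}\alpha^{-1}(e+P)W^i\tag{12}$$

with $W=B$. Multiplying by $B^i$ and integrating by parts gives $LB=0$ and $(e+P)B=0$. Then $B=0$ by (11). So $\mathcal H$ is invertible.

Since $\rho_*\hat z\times\mathbf r$ is divergence free, the solution of $H^{\rm lin}=0$ has $\chi=0$. For $o^R$, uniqueness makes $W$ invariant under rotation by $\pi$ about the $z$-axis, so $p^{\rm lin}=0$.

To find $o^T$, solve $\nabla^2f=(\nabla^2N/N)f$ with $f-y$ decaying. The potential $\nabla^2N/N$ is nonnegative and compactly supported. By the energy argument and the Fredholm alternative there is a unique solution. It is a pure dipole, so $f=y+O(r^{-2})$.

Let $\Phi=f/N$ and let $D_i$ be the covariant derivative of $\gamma_{ij}$. Then $\nabla\cdot(N^2\nabla\Phi)=0$, that is, $D_i(\alpha^2D^i\Phi)=0$. Set $W^i=\alpha^2D^i\Phi$. The tensor

$$K_{ij}=\alpha^{-1}D_{(i}W_{j)}=\alpha D_iD_j\Phi+2D_{(i}\alpha\,D_{j)}\Phi$$

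is tracefree. We subtract the gradient of its trace from its divergence and obtain

$$D^jK_{ij}=\big(\alpha R_{ij}-D_iD_j\alpha+\gamma_{ij}D^2\alpha\big)D^j\Phi=8\pi\alpha(e+P)D_i\Phi .$$

The last step uses the static Einstein equations,

$$D_iD_j\alpha=\alpha\big(R_{ij}-4\pi(e-P)\gamma_{ij}\big),\qquad D^2\alpha=4\pi\alpha(e+3P).$$

The third derivatives that occur exist weakly, because the sources are Lipschitz. Since $K^{ij}=(LW)^{ij}/(2\alpha\psi^4)$ and $D_jK^{ij}=\psi^{-10}\partial_j(\psi^{10}K^{ij})$, we have shown that $B=W-\hat y$ solves (12).

At large $r$ we have $\Phi=y(1+M/2r)+O(r^{-1})$ and $\alpha^2\psi^{-4}=1-4M/r+O(r^{-2})$. These expansions may be differentiated, and they give

$$B=-\frac M{2r}\Big(7\hat y+\frac{y\,\mathbf r}{r^2}\Big)+O(r^{-2}).$$

Thus $B\in X$, and it is the shift of $o^T$. Its leading term is $16\pi M$ times the kernel of $G_L$ applied to $\hat y$. Integrating the $y$-component of (12) over all space therefore gives $p^{\rm lin}=M$. ∎

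### 3.3 Iteration scheme

We write $o_a=v_ao_a^T+\Omega_ao_a^R+c_a$ and iterate on the state $Z=(s_a,c_a,v_a)_{a=1,2}$. The initial state $Z_0$ consists of the TOV values $\bar s_a$ (with $\lambda_a=0$), of $c_a=0$, and of the Kepler velocities

$$\bar v_1=M_2d^{-1/2},\qquad \bar v_2=-M_1d^{-1/2}.$$

One iteration has three steps, each of which uses the result of the preceding one.

**(i)** For both stars, replace $s_a$ by $s_a-\mathcal E_a^{-1}E_a$.

**(ii)** For both stars, replace $c_a$ by $c_a-\mathcal H_a^{-1}H_a$.

**(iii)** Evaluate $F$ and $\kappa_a=p_a-M_av_a$. With $\kappa=\kappa_1/M_1-\kappa_2/M_2$ and the reduced mass $\mu=M_1M_2$, replace the velocities by

$$v_1=\frac{p-\kappa_1}{M_1},\qquad v_2=-\frac{p+\kappa_2}{M_2},\qquad\text{where}\quad p=\frac\mu2\left(\kappa+\sqrt{\kappa^2+4Fd/\mu}\right).\tag{13}$$

For $F>0$, (13) is the unique solution with $\omega>0$ of

$$\omega(M_1v_1+\kappa_1)=F=-\omega(M_2v_2+\kappa_2).\tag{14}$$

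The operators $\mathcal E_a$ and $\mathcal H_a$ do not depend on the companion, the separation or the spins. Their coefficients are spherically symmetric, so inverting them reduces to radial problems that are set up once. For $l\ge2$, (10) shows that $\mathcal E_a$ can also be inverted by repeated flat Poisson solves, with convergence factor at most $3/(2l+1)$ for every star.

## 4. Results

Our small parameters are

$$\epsilon^2=\frac1d+\Omega_1^2+\Omega_2^2,\qquad \eta=\epsilon^2\ln(1/\epsilon).$$

For two states $Z$ and $\tilde Z$ let

$$\Delta s=\max_a\|s_a-\tilde s_a\|,\qquad \Delta c=\epsilon^{-1}\max_a\|c_a-\tilde c_a\|,\qquad \Delta v=\epsilon^{-1}\max_a|v_a-\tilde v_a|,$$

with any fixed norms on the finite-dimensional entries. Let $\|Z-\tilde Z\|$ be the largest of these three numbers. Finally, let $\mathcal B_\delta$ be the set of states with

$$\|s_a-\bar s_a\|\le\delta,\qquad \|c_a\|\le\epsilon\delta,\qquad |v_a|\le2\epsilon.$$

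**Theorem.** Fix any two TOV stars as in Sec. 3, and any $k\ge1$. There are $\epsilon_0,\delta_0,K>0$ such that the following holds whenever $\epsilon\le\epsilon_0$.

**(a) Convergence.** The iteration has exactly one fixed point $Z_*$ in $\mathcal B_{\delta_0}$, and converges to it from every state in $\mathcal B_{\delta_0}$. Starting from $Z_0$,

$$\|Z_n-Z_*\|\le K\epsilon^2(K\eta)^n,\qquad K\eta\le\tfrac12 .$$

If every iteration is carried out with an error of norm at most $\sigma\le\delta_0/2$, then $\limsup_n\|Z_n-Z_*\|\le2\sigma$.

**(b) Existence and local uniqueness.** The state $Z_*$ gives a $C^2$ solution of (1)–(4) with $\lambda_1=\lambda_2=0$. It has the prescribed rest masses or central enthalpies, and zero ADM linear momentum. It is the only state in $\mathcal B_{\delta_0}$ with $E_a=H_a=0$, $\lambda_a=0$ and $\omega>0$.

**(c) Shape of the stars.** The surface of star $a$ is a $C^2$ radial graph, within $K\epsilon^2$ of the sphere $r=R_a$ in the $C^1$ norm. The enthalpy has its maximum at $\mathbf x_a$.

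**(d) Orbit and mass conservation.** We have $|\omega^2d^3/(M_1+M_2)-1|\le K\eta$. For every $C^1$ function $q$, polynomial or not,

$$\Big|\int_{\mathcal D_a}\rho_*V\cdot\nabla q\Big|\le K\eta\,d^{-1/2}\int_{\mathcal D_a}|\nabla q| .$$

In particular, the corotating problem of [5] has an exact solution for all sufficiently large $d$, and the convergence factor is $O(d^{-1}\ln d)$. The rest of this section proves the theorem.

### 4.1 The moving surface

The derivative $\rho_0'$ can jump at the star surface and between polytropic pieces, and these surfaces move during the iteration. The next lemma shows that this costs only a logarithm.

**Lemma 4.** For small $t>0$ there is a function $\varpi_t\ge0$, supported in $\mathcal D_a$, with $[\varpi_t]\le Kt\ln(1/t)$ and the following property. If $|h-\bar h|\le t$ and $|\tilde h-\bar h|\le t$ on $\mathcal D_a$, then for $f=P$ and for $f=\rho_0$,

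$$|f(h)-f(\tilde h)-f'(\bar h)(h-\tilde h)|\le\varpi_t\,|h-\tilde h| .$$

*Proof.* For $f=P$ the constant $Kt$ suffices, since $P'$ is Lipschitz. For $f=\rho_0$ we can use the variation of $\rho_0'$ on $[\bar h-t,\bar h+t]$, which is

$$\int 1_{\{|\bar h-b|\le t\}}\;|d\rho_0'|(b).$$

Near $b=h_c$ the measure $|d\rho_0'|$ has a bounded density and contributes at most $Kt$. For the other values of $b$, the set $\{|\bar h-b|\le t\}\cap\mathcal D_a$ is a spherical shell of thickness at most $Kt$, because $\bar h'$ is bounded away from zero there.

For $r$ and $r'$ in a bounded range, the integral over the sphere of radius $r'$ obeys

$$\oint\frac{dS'}{|\mathbf r-\mathbf r'|^2}=\frac{2\pi r'}r\ln\frac{r+r'}{|r-r'|}\le K\big(1+\big|\ln|r-r'|\big|\big).$$

Integrating over $r'$ gives $[1_{\rm shell}]\le Kt\ln(1/t)$, since points $\mathbf r$ far from $\mathcal D_a$ contribute only a multiple of the volume of the shell. We conclude by integrating over the finite measure $|d\rho_0'|$. ∎

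### 4.2 Estimates for the residuals

**Lemma 5.** There is $\delta_1>0$ such that, for $\epsilon^2\le\delta\le\delta_1$ and $Z,\tilde Z\in\mathcal B_\delta$,

$$\|E_a(Z)-E_a(\tilde Z)-\mathcal E_a(s_a-\tilde s_a)\|\le K\delta\ln(1/\delta)\,\|Z-\tilde Z\|,\tag{15}$$

$$\epsilon^{-1}\|H_a(Z)-H_a(\tilde Z)-\mathcal H_a(c_a-\tilde c_a)\|\le K\big(\Delta s+\delta\|Z-\tilde Z\|\big),\tag{16}$$

$$\epsilon^{-1}|\kappa_a(Z)-\kappa_a(\tilde Z)|+d^2|F(Z)-F(\tilde Z)|\le K(\Delta s+\Delta c+\delta\,\Delta v).\tag{17}$$

At every state $(\bar s,0,v)$ with $|v_a|\le2\epsilon$,

$$\|E_a\|+\epsilon^{-1}\|H_a\|+\epsilon^{-1}|\kappa_a|+|d^2F-M_1M_2|\le K\epsilon^2.\tag{18}$$

*Proof.* Since $1/d\le\epsilon^2\le\delta_1$, we may assume that $\theta_a=1$ on $\mathcal D_a$, that $\psi$ and $N$ are bounded away from zero, and that $u^0$ is bounded on $\mathcal D_a$. Lipschitz constants below refer to $\|Z-\tilde Z\|$. We use two observations.

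First, on the support of $\theta_a$ the distance to the companion is at least $\max(d/4,r-d)\ge(d+r)/9$. There the fields of the companion are bounded by $K/d$ times their norm, and their gradients by $K(d+r)^{-2}$ times their norm.

Second, $B_a$ in $X$, and $W$, $V$, $\nabla\phi_a$ in $C^1(\mathcal D_a)$, have size and Lipschitz constant $O(\epsilon)$. The part of $W$ that comes from the shift of the companion and from $\omega\hat z\times\mathbf r$ has size and Lipschitz constant $O(\epsilon/d)$.

*Proof of (15).* On the support of $\theta_a$, the terms containing $|LB|^2$ have size and Lipschitz constant at most $K\epsilon^2\langle r\rangle^{-4}$. By (7) they contribute at most $K\epsilon^2\|Z-\tilde Z\|$.

The matter terms in $S_\psi$ and $S_N$, and also $\rho_*$, have the form $f_1P(h)+f_2\rho_0(h)$. Here $f_1$, $f_2$ and $h$ are smooth functions of $\psi$, $N$, $C_a+\lambda_ar_x$ and $(W,V,\nabla\phi_a)$. They are even under a simultaneous change of sign of the last three arguments. By the two observations, the velocities and the companion therefore enter with size and Lipschitz constant $O(\epsilon^2)$.

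It follows that, in $C^1(\mathcal D_a)$, each of $f_1,f_2,h$ lies within $K\delta$ of its TOV value. Its difference between $Z$ and $\tilde Z$ equals the static linearization applied to $s_a-\tilde s_a$, up to $K\delta\|Z-\tilde Z\|$. This proves (15) for the entries $h(\mathbf x_a)$ and $\partial_xh(\mathbf x_a)$. The product rule and Lemma 4, with $t=K\delta$, prove it for the potentials and for $m_a$.

*Proof of (16).* Let $A=\nabla\ln(N\psi^{-7})$, and let $\bar A$ be its value for the isolated star $a$. On the support of $\theta_a$,

$$|A-\bar A|\le K\big(\delta\langle r\rangle^{-2}+(d+r)^{-2}\big),\qquad |A-\tilde A|\le K\Delta s\,\langle r\rangle^{-2}.$$

We write

$$\theta_a(LB\cdot A-L\tilde B\cdot\tilde A)=\theta_aL(B-\tilde B)\cdot A+\theta_aL\tilde B\cdot(A-\tilde A).$$

The last term is at most $K\epsilon\,\Delta s\,\langle r\rangle^{-4}$. Since $1-\theta_a$ vanishes for $r<d/4$, the first term differs from $L(B_a-\tilde B_a)\cdot\bar A$ by at most

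$$K\epsilon\|Z-\tilde Z\|\,\big(\delta\langle r\rangle^{-4}+\langle r\rangle^{-2}(d+r)^{-2}\big).$$

Each matter term in $H_a$ is a sum of terms linear in $(W,V,\nabla\phi_a)$, with coefficient $\rho_0(h)$ times a smooth even function. As $\rho_0$ is Lipschitz, these coefficients lie within $K\delta$ of their TOV values, and change by at most $K(\Delta s+\epsilon^2\|Z-\tilde Z\|)$.

By (7) and the second observation, the difference of $H_a$ thus equals the difference of $H_a^{\rm lin}$ up to $K\epsilon(\Delta s+\delta\|Z-\tilde Z\|)$. Finally, $H_a^{\rm lin}(o_a;v_a,\Omega_a)=\mathcal H_ac_a$ by the definition of $c_a$.

*Proof of (17).* The integrand of $p_a$ is a matter term of the kind just treated. By Lemma 3, $p_a^{\rm lin}-M_av_a$ is a bounded linear functional of $c_a$ alone. This gives the bound for $\kappa_a$. The integrand of $F$ is quadratic in gradients that are $O(r^{-2})$, its shift part carries a factor $\epsilon^2$, and $\int_{x=0}r^{-4}\,dy\,dz=4\pi/d^2$. This gives the bound for $F$.

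*Proof of (18).* At $(\bar s,0,v)$ the isolated static residual, $H_a^{\rm lin}$ and $p_a^{\rm lin}-M_av_a$ all vanish. The size bounds above, with $\delta=\epsilon^2$, give the first three estimates.

The shift contributes $O(\epsilon^2/d^2)$ to $F$. On the plane $x=0$ the scalar fields are sums of exact monopoles. With $b^2=y^2+z^2$, their contribution is

$$\frac1{8\pi}\int_0^\infty\frac{(M_1+M_2)^2b^2-(M_1-M_2)^2d^2/4}{(b^2+d^2/4)^3}\,2\pi b\,db=\frac{M_1M_2}{d^2}.\qquad∎$$

### 4.3 Convergence

By (17) and (18), $d^2F=M_1M_2+O(\delta)$ on $\mathcal B_\delta$. Hence step (iii) is well defined for small $\delta$. The function $p$ in (13) is Lipschitz in $\kappa$ with constant $\mu$, and in $\sqrt{Fd}$ with constant $\sqrt\mu$. Marking updated values by $+$, we get

$$|v_a^+-\tilde v_a^+|\le K\big(|\kappa_1-\tilde\kappa_1|+|\kappa_2-\tilde\kappa_2|+d^{-1/2}\,|d^2F-d^2\tilde F|\big).\tag{19}$$

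For $\kappa_1=\kappa_2=0$ and $d^2F=M_1M_2$, (13) returns the Kepler velocities $\bar v_a$, which obey $|\bar v_a|\le\epsilon$.

Let $Z\in\mathcal B_\delta$, and compare it with the state $(\bar s,0,v)$ that has the same velocities. We use (15) for step (i), (16) for step (ii), and (17) and (19) for step (iii), each time together with (18). This gives in turn

$$\|s_a^+-\bar s_a\|,\quad \epsilon^{-1}\|c_a^+\|,\quad \epsilon^{-1}|v_a^+-\bar v_a|\ \le\ K\big(\delta^2\ln(1/\delta)+\epsilon^2\big).\tag{20}$$

Choose $K_1$ large and $\delta_0\le\min(\delta_1,1)$ small, so that the right side is at most $\delta/2$ whenever $K_1\epsilon^2\le\delta\le\delta_0$. Take $\epsilon_0$ so small that this range is not empty. For such $\delta$ each step stays in $\mathcal B_\delta$, which justifies the use of Lemma 5 in the next step.

Now apply one iteration to two states in $\mathcal B_\delta$. The same estimates give in turn

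$$
\begin{aligned}
\Delta s^+&\le K\delta\ln(1/\delta)\,\|Z-\tilde Z\|,\\
\Delta c^+&\le K\big(\Delta s^++\delta\|Z-\tilde Z\|\big),\\
\Delta v^+&\le K\big(\Delta s^++\Delta c^++\delta\,\Delta v\big).
\end{aligned}
$$

So the iteration maps the complete set $\mathcal B_\delta$ into itself with Lipschitz constant $K\delta\ln(1/\delta)$. We decrease $\delta_0$ and $\epsilon_0$ so that this is at most $\frac12$.

The contraction principle with $\delta=\delta_0$ gives the unique fixed point. With $\delta=K_1\epsilon^2$ it shows that $Z_*\in\mathcal B_{K_1\epsilon^2}$ and that the convergence factor from $Z_0$ is $K\eta$. By (20), $\|Z_0-Z_*\|\le K\epsilon^2$.

The margin in (20) keeps iterates with errors $\sigma\le\delta_0/2$ inside $\mathcal B_{\delta_0}$. They obey $\|Z_{n+1}-Z_*\|\le\frac12\|Z_n-Z_*\|+\sigma$. This proves (a).

### 4.4 Properties of the limit

*Proof of (b).* Each step changes a different part of the state, so $Z_*$ is fixed by each step separately. Hence $E_a=H_a=0$, and (14) gives

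$$\omega p_1=F=-\omega p_2,\qquad \omega>0.$$

Summing (8) over the two stars shows that (1) holds weakly, with bounded sources. The fields are then locally $C^{1,1/2}$. Since $h=\bar h+O(\epsilon^2)$, we have $h<1$ near $\partial\mathcal D_a$, so the sources are Hölder continuous everywhere. By the interior Schauder estimates [25], which also hold for the constant-coefficient elliptic system for $B$, the fields are locally $C^{2,1/2}$ with bounds independent of $\epsilon$.

Lemma 1 now gives $\lambda_am_a=0$, and thus $\lambda_a=0$. The $y$-component of the ADM momentum is $p_1+p_2=0$, and the other components vanish by symmetry.

Conversely, consider a state in $\mathcal B_{\delta_0}$ with $E_a=H_a=0$, $\lambda_a=0$ and $\omega>0$. It is fixed by steps (i) and (ii). The same regularity argument and Lemma 1 show that it satisfies (14), so it is also fixed by step (iii). It therefore equals $Z_*$.

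*Proof of (c).* We have $h-\bar h=O(\epsilon^2)$ in $C^1(\mathcal D_a)$, and $\bar h'<0$ for $r>0$. The implicit function theorem gives the statement about the surface. The uniform $C^{2,1/2}$ bound and interpolation show that $h\to\bar h$ in $C^2$ as $\epsilon\to0$. Since $\nabla h(\mathbf x_a)=0$ and $\bar h''(0)<0$, the maximum lies at $\mathbf x_a$.

*Proof of (d).* We compare with isolated spinning stars. Remove the companion, set $\theta_a=1$ and $v_a=\omega=0$, and use only steps (i) and (ii). The estimates above still hold, so this iteration is a contraction with $\delta=K_1\epsilon^2$.

It preserves the closed set of states with axisymmetric scalars, an axisymmetric azimuthal shift, and $\lambda_a=\chi_a=\phi_a=0$. Indeed, for such states $\partial_xh(\mathbf x_a)=0$, and (4) holds because axisymmetric azimuthal fields are divergence free. The operators $\mathcal E_a$ and $\mathcal H_a$ restrict to the corresponding subspaces, where they remain invertible by the Fredholm alternative. In particular $o_a^R$ is of this form.

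The fixed point $(s_a^\infty,c_a^\infty)$ is therefore axisymmetric. It has zero momentum and an exactly conserved mass current.

Now regard $Z^\infty=(s^\infty,c^\infty,0)$ as a state of the binary. Its residuals come only from the companion and from $1-\theta_a$. By (7) and the first observation in the proof of Lemma 5,

$$\|E_a(Z^\infty)\|+\epsilon^{-1}\|H_a(Z^\infty)\|+\epsilon^{-1}|\kappa_a(Z^\infty)|\le K/d .$$

We apply (15) and (16) to the pair $Z_*,Z^\infty$ and absorb the small terms on the left. The result is

$$\Delta s+\Delta c\le K(\eta\,\Delta v+1/d),\tag{21}$$

where $\epsilon\,\Delta v=|v|:=\max_a|v_a|$ is evaluated at $Z_*$. Then (17) gives $|\kappa_a(Z_*)|\le K(\eta|v|+\epsilon/d)$.

We insert this into (19), using $\epsilon/d\le\epsilon^2d^{-1/2}$ and $d^2F=M_1M_2+O(\epsilon^2)$. This yields

$$|v_a-\bar v_a|\le K\eta\,(|v|+d^{-1/2}).$$

Hence $|v_a-\bar v_a|\le K\eta\,d^{-1/2}$. Since $\omega=(v_1-v_2)/d$, this proves Kepler's law with the stated error.

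Finally, $o_a^T$ and $o_a^R$ have $\chi=0$, so $V$ differs from its isolated value by at most $K\epsilon\,\Delta c$. The density $\rho_*$ differs from its isolated value by at most $K(\Delta s+\epsilon^2\|Z_*-Z^\infty\|+1/d)$. By (21), $\rho_*V$ is uniformly within $K\eta\,d^{-1/2}$ of a compactly supported, divergence-free field. This proves the second part of (d). ∎

## 5. Discussion

We have shown that the corotating problem solved numerically in [5] has a locally unique solution for any two admissible TOV stars at large separation. We have also given an iteration that finds this solution from the superposed stars at a proven rate. The result includes the maximum mass star, stars beyond it, and aligned spins up to a bound that does not shrink as the separation grows.

The analysis also shows why the stabilizing devices of [5, 7] can be dropped in this regime. By (10), the scalar modes with $l\ge2$ are damped by a factor of at most $3/5$ under a plain Poisson iteration, whatever the compactness. The translation mode has eigenvalue exactly one, which is consistent with the drift of the stars reported in [5]. We remove it with $\lambda_a$, and the explicit formula (13) makes $\lambda_a$ vanish in the limit. Because we never solve the nonlinear field equations at frozen density, the loss of uniqueness in that subproblem [7, 13] does not affect the method.

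The result has several limits.

- The threshold $\epsilon_0$ depends on the stars and has not been evaluated. We make no claim about the close configurations at which the solver of [5] failed, or about the separations used in production runs.
- We prove stability against errors in each iteration, but not the order of any particular spatial discretization. We have not compared run times with existing codes.
- For spinning stars the first integral is the usual approximate one, and our constants depend on the Galerkin degree $k$. Rapid or misaligned spins and eccentric orbits, which existing codes treat numerically, are not covered.
- Equations of state with density jumps, or with $\Gamma>2$ at the surface, are excluded.

The constants in the proof are determined by the two spherical stars and their linear operators. Bounding them for a given equation of state would give an explicit separation beyond which convergence is guaranteed.
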